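\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumerate}
\usepackage{thmtools, thm-restate}
\usepackage{url,hyperref}
\usepackage[a4paper,margin=2cm, centering]{geometry}

\newcommand{\cK}{\mathscr{K}}
\newcommand{\cKB}{\mathscr{K}_{/B}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the classification of\\ parametrized principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Roberts and Stevenson: the
fiberwise geometric realization of the nerve of a well-sectioned parametrized
group classifies parametrized principal bundles on paracompact spaces. Local
trivializations of the universal bundle are obtained by iterating neighborhood
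retractions, regarded as partially defined maps, and the classification then
follows from explicit formulas. As a further application of the method we
recover their theorem on the realization of simplicial principal bundles, and
show that the realized bundle is always numerable.
\end{abstract}

\tableofcontents

\section{Introduction}

There are two standard classifying spaces for a topological group. Milnor's
\cite{Milnor56} carries a bundle whose local trivializations can be read off
from the join coordinates. The geometric realization of the nerve
\cite{Milgram,Segal68} has the merit of commuting with products, but here it
takes work to see that there is a bundle at all. Roberts and Stevenson \cite{RS}
carried out this work for groups parametrized by a base space, and deduced a
classification theorem. Our purpose is to prove their theorem by a much shorter
and more elementary argument.

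The setting is that of May and Sigurdsson \cite{MaySig}. Fix a weakly Hausdorff
$k$-space $B$, and write $\cKB$ for the category of $k$-spaces over $B$. A
\emph{parametrized group} is a group object $G$ of $\cKB$. We write $BG$ for the
fiberwise realization of its nerve $[n]\mapsto G^n$, and $EG$ for that of
$[n]\mapsto G^{n+1}$, all powers being taken over $B$. The main theorem is the
following.

\begin{restatable}{theorem}{classification}
\label{thm:classification}
If the parametrized group $G$ is well-sectioned, then $EG\to BG$ is a
parametrized principal $G$-bundle, and for each paracompact space $M$ over $B$
the assignment $f\mapsto f^*EG$ induces a bijection
\[
  [M,BG]_{\cKB}\longrightarrow H^1(M,G)_{\cKB}.
\]
\end{restatable}

The source of this bijection consists of fiberwise homotopy classes of maps, and
the target of isomorphism classes of parametrized principal $G$-bundles on $M$.
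To be \emph{well-sectioned} means that the identity section $B\to G$ is an
$\bar f$-cofibration; the concrete form of this condition is recalled in
Section~\ref{sec:spaces}. Theorem~\ref{thm:classification} is
\cite[Theorem~1]{RS}. There $G$ is also required to be fibrant in the $f$-model
structure. We do not use this hypothesis, which in any case always holds, since
a map $Z\to G$ over $B$ extends to a stationary homotopy $Z\times I\to G$.

The proof in \cite{RS} rests on a second theorem, about simplicial bundles. Ours
does not, but our key lemma proves that theorem as well, with a stronger
conclusion.

\begin{restatable}{theorem}{realization}
\label{thm:realization}
Let $G$ be a simplicial parametrized group and let $P\to M$ be a simplicial
principal $G$-bundle in $\cKB$. If $M$ is proper and every $P_n\to M_n$ is
numerable, then $|P|\to|M|$ is a numerable parametrized principal $|G|$-bundle.
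\end{restatable}

In \cite[Theorem~2]{RS} the realization is shown to be locally trivial, and to
be numerable when all the bundles $P_n\to M_n$ are trivial.

We comment on earlier proofs. When $B$ is a point, local triviality of
$EG\to BG$ for well-pointed $G$ goes back to Steenrod \cite{Steenrod68}, McCord
\cite{McCord} and May \cite{May75}; see \cite{Segal70} for locally contractible
groups and \cite[\S5.1]{BS} for a survey. One filters $EG$, proves that
consecutive stages form equivariant NDR pairs, and passes to the colimit to
deform a neighborhood of each stage in $EG$ into that stage. Universality then
comes from Dold's criterion \cite{Dold63}. The parametrized version of this
method in \cite{RS} calls for a theory of equivariant fiberwise cofibrations and
for fiberwise forms of theorems of Str{\o}m and Lillig. The bijection is then
derived from Segal's lemma on \v{C}ech nerves and a study of the total
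d\'ecalage. One might instead start from the fiberwise Milnor construction of
Crabb and James \cite{CJ}, but the work then moves into fiberwise versions of the
comparisons between Milnor's space, the fat realization and the ordinary one
\cite{Segal74,tD}. None of these results is used below.

Here is the idea. A point of $EG$ is a word $t_0g_0+\dots+t_ng_n$, in which terms
of weight zero may be deleted and equal adjacent letters merged. To trivialize
$EG$ locally we must assign to a word an element of $G$, equivariantly and
continuously. The last letter of the reduced word is equivariant, but it can jump
when the length changes. Now a word that is close to being reducible can be
pushed onto a reducible one, and so shortened. Fix $k$ and shorten repeatedly; if
the reduced word ever has exactly $k+1$ letters, stop and read off the last one.
The shortening operation need not be continuous on $EG$. Nevertheless an
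induction of a few lines shows that the outcome is a continuous function with
open domain.

The ingredients have classical ancestors. Pushing a neighborhood onto a stratum
is the idea of \cite{Steenrod68,McCord,May75}, and building trivializations cell
by cell is familiar from \cite[Chapter~III]{GZ}. Lemma~\ref{lem:product} is the
standard product formula for NDR pairs \cite[\S6]{Steenrod67}.
Lemma~\ref{lem:transport} and the formulas for classifying maps and homotopies
adapt the usual arguments for Milnor's bundle \cite{Dold63},
\cite[Chapter~4]{Husemoller}. Our contribution is the observation, recorded in
Lemma~\ref{lem:key}, that retractions alone suffice if they are composed as
partial maps. No deformation has to be extended over $EG$, the stages of the
filtration never have to be identified as pushouts, and the nerve need not be
shown to be proper.

The paper is arranged as follows. Sections~\ref{sec:spaces}
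and~\ref{sec:bundles} contain the elementary facts that we need about
parametrized spaces and bundles, and Section~\ref{sec:key} contains the key
lemma. The proof of Theorem~\ref{thm:classification} is completed in
Section~\ref{sec:classification}. Section~\ref{sec:realization}, on which nothing
else depends, proves Theorem~\ref{thm:realization}.

\section{Parametrized spaces}
\label{sec:spaces}

In this section we fix conventions and state the results quoted in the proof of
Theorem~\ref{thm:classification}. Spaces, maps and homotopies are over $B$,
except for real-valued functions, and limits are formed in $\cKB$. An open cover
$(V_i)$ is \emph{numerable} if it has a subordinate partition of unity
$(\lambda_i)$, meaning that the closed supports are locally finite and
$\supp\lambda_i\subset V_i$. As usual paracompact spaces are Hausdorff, so all
their open covers are numerable.

A \emph{fiberwise NDR pair} $(X,A)$ is one admitting a function $u\colon X\to I$
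with $u^{-1}(0)=A$ and a homotopy $h\colon X\times I\to X$ which starts at the
identity, is stationary on $A$, and has $h(x,1)\in A$ if $u(x)<1$. Then $h(-,1)$
retracts the open set $\{u<1\}$ onto $A$. An example is
$(B\times\Delta^n,B\times\partial\Delta^n)$. We quote three facts.

\begin{enumerate}[(F1)]
\item The category $\cKB$ is cartesian closed \cite[\S1.3]{MaySig}. Hence the
product over $B$ of two quotient maps is a quotient map.
\item An $\bar f$-cofibration is the inclusion of a fiberwise NDR pair
\cite[Theorem~4.4.4, Lemma~5.2.4, Theorem~5.2.8]{MaySig}. Thus if $G$ is
well-sectioned, $(G,B)$ is such a pair.
\item The realization $|X|$ of a simplicial space is by definition a quotient of
$\bigsqcup_n X_n\times\Delta^n$. Each of its points has exactly one
representative $(x,t)$ with $x$ nondegenerate and all $t_j>0$ \cite{Milnor57}.
\end{enumerate}

\begin{lemma}
\label{lem:product}
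Let $(X_i,A_i)$, $1\le i\le l$, be fiberwise NDR pairs. Then so is $(X,A)$, where
$X=X_1\times_B\dots\times_BX_l$ and $A$ is the set of points with $x_i\in A_i$
for some $i$.
\end{lemma}

\begin{proof}
Put $u(x)=\min_i u_i(x_i)$ and $h(x,s)_i=h_i\bigl(x_i,\,s\,u(x)/u_i(x_i)\bigr)$,
the latter read as $x_i$ when $u_i(x_i)=0$. It is continuous at such points by
the tube lemma, because $h_i(\{x_i\}\times I)=\{x_i\}$. The homotopy $h$ starts
at the identity and is stationary on $A=u^{-1}(0)$. If $u(x)<1$, then
$h(x,1)_i\in A_i$ for any $i$ attaining the minimum.
\end{proof}

We call a partially defined function from $X$ to $Y$ \emph{continuous} if the
preimage of every open set is open in $X$; equivalently, its domain is open and
it is continuous there. This property is preserved by composition. It can be
tested on the members of a finite closed cover of $X$, or after composing with a
quotient map onto $X$.

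\section{Parametrized principal bundles}
\label{sec:bundles}

In this section $G$ is any parametrized group. Actions are on the right.

\begin{definition}
A \emph{parametrized principal $G$-bundle} is a $G$-space $P$ with an invariant
map $\pi\colon P\to M$ which, over the members $V$ of some open cover of $M$, is
equivariantly isomorphic to $V\times_BG\to V$. It is \emph{numerable} if the
cover can be chosen numerable. A \emph{chart} over a subset $V\subset M$ is an
equivariant map $z\colon\pi^{-1}V\to G$.
\end{definition}

The definition in \cite{RS} asks instead that $\pi$ have local sections and that
$P\times_BG\to P\times_MP$ be an isomorphism. The two agree: the last condition
is local on $M$, and pulling the isomorphism back along a local section gives a
trivialization. Bundles pull back to bundles, and their projections are quotient
maps. An equivariant map of bundles covering the identity is an isomorphism,
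since locally it has the form $(m,g)\mapsto(m,c(m)g)$.

\begin{lemma}
\label{lem:chart}
Let $\pi\colon P\to M$ be a quotient map whose fibers are the orbits of an action
of $G$. If $z$ is a chart over an open set $V$, then
$(\pi,z)\colon\pi^{-1}V\to V\times_BG$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $p\mapsto p\,z(p)^{-1}$ is invariant, so it descends to a section
$\sigma$ over $V$. The inverse is $(m,g)\mapsto\sigma(m)g$.
\end{proof}

\begin{lemma}
\label{lem:transport}
Let $Q$ be a parametrized principal $G$-bundle on $X\times I$.
\begin{enumerate}[(1)]
\item Suppose that $Q$ has charts $z_i$ over $W_i\times I$, for a numerable cover
$(W_i)$ of $X$. Then there is an isomorphism
$Q|_{X\times\{0\}}\to Q|_{X\times\{1\}}$ which over each $x$ is a finite
composite of maps of fibers $Q_{(x,s)}\to Q_{(x,s')}$, each preserving one of the
$z_i$.
\item If $X$ is paracompact, such charts exist.
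\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\lambda_i)$ be subordinate to $(W_i)$. Let $T_i\colon Q\to Q$ be the
equivariant map covering $(x,s)\mapsto(x,\min(1,s+\lambda_i(x)))$ which preserves
$z_i$ over $W_i\times I$ and is the identity for $x\notin\supp\lambda_i$. Locally
on $X$ all but finitely many $T_i$ are the identity, so we may totally order the
indices and compose them all. The composite covers $(x,s)\mapsto(x,1)$; restrict
it to $Q|_{X\times\{0\}}$.

(2) By compactness each point of $X$ has an open neighborhood $W$ with charts
over $W\times[s_{j-1},s_j]$, for some subdivision $0=s_0<\dots<s_l=1$. If $z,z'$
are consecutive charts, then over $W\times\{s_j\}$ the invariant map
$z(q)z'(q)^{-1}$ descends to a map $c\colon W\to G$, and $cz'$ agrees with $z$
there. Gluing successively gives a chart over $W\times I$.
\end{proof}

\section{Iterated retractions}
\label{sec:key}

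In this section we prove the key lemma. The spaces $Q_n$ in it should be thought
of as the closed cells of $E$.

\begin{lemma}
\label{lem:key}
Let $q_n\colon Q_n\to E$, $n\ge0$, be maps of $G$-spaces such that
$\bigsqcup_nQ_n\to E$ is a quotient map. Let $\partial Q_n\subset Q_n$ be closed
invariant subsets with complements $Q_n^\circ$, where $\partial Q_0=\emptyset$.
Suppose that:
\begin{enumerate}[(a)]
\item the map $\bigsqcup_nQ_n^\circ\to E$ is a bijection;
\item for $n\ge1$, $\partial Q_n$ is a finite union of closed sets, on each of
which $q_n$ factors continuously through $q_{n-1}$;
\item for $n\ge1$, there is an equivariant retraction $r_n$ of an invariant open
neighborhood of $\partial Q_n$ onto $\partial Q_n$.
\end{enumerate}
Then $E$ is covered by invariant open sets $U_k$, $k\ge0$, with equivariant maps
$R_k\colon U_k\to Q_k$.
\end{lemma}

\begin{proof}
Say that the points of $q_n(Q_n^\circ)$ have \emph{degree} $n$. By (b) and
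induction, the points of $q_n(\partial Q_n)$ have degree less than $n$. So, for
fixed $k$, we may define a partial function $R_k$ on $E$ by recursion on the
degree: for $x\in Q_n^\circ$,
\begin{equation}
\label{eq:recursion}
R_k(q_nx)=
\begin{cases}
\text{undefined}&\text{if }n<k,\\
x&\text{if }n=k,\\
R_k(q_nr_nx),\ \text{whenever this is defined},&\text{if }n>k.
\end{cases}
\end{equation}
Its domain $U_k$ is invariant and contains all points of degree $k$, and $R_k$ is
equivariant.

It remains to show that each partial function $R_kq_n$ is continuous, and we use
induction on $n$. For $n<k$ it is nowhere defined. For $n=k$ it is the identity
on the open set $Q_k^\circ$ and undefined elsewhere. For $n>k$ we have
\[
  R_kq_n=(R_kq_n|_{\partial Q_n})\circ r_n,
\]
on $Q_n^\circ$ by \eqref{eq:recursion} and on $\partial Q_n$ because $r_n$ is the
identity there. Finally $R_kq_n|_{\partial Q_n}$ is continuous, by (b) and the
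continuity of $R_kq_{n-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:classification}}
\label{sec:classification}

We first describe $EG\to BG$ explicitly. The faces of $[n]\mapsto G^{n+1}$ omit
an entry and the degeneracies repeat one. Put $Q_n=G^{n+1}\times\Delta^n$ and
write the canonical map $q_n\colon Q_n\to EG$ as
\[
  q_n(g,t)=t_0g_0+\dots+t_ng_n.
\]
The order of the terms in such a \emph{word} matters. The identifications are
generated by two moves: delete a term with coefficient zero, or replace adjacent
terms $tg+t'g$ by $(t+t')g$. The group $G$ acts by right multiplication on all
the letters, and the action is continuous by (F1).

Put $a_i=g_{i-1}g_i^{-1}$. The maps $(g_0,\dots,g_n)\mapsto(a_1,\dots,a_n)$ form
a simplicial map to the nerve, whose realization is $\pi\colon EG\to BG$, and
\begin{equation}
\label{eq:cell}
  Q_n\cong(G^n\times\Delta^n)\times_BG,\qquad (g,t)\mapsto(a,t,g_n),
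\end{equation}
equivariantly. Since each $Q_n\to G^n\times\Delta^n$ is a quotient map, so is
$\pi$. Call a word \emph{reduced} if all $t_j>0$ and all $a_i\ne1$. By (F3), each
point of $EG$ is represented by exactly one reduced word, and two reduced words
have the same image in $BG$ precisely when they have the same $(a,t)$. Hence the
fibers of $\pi$ are the orbits.

We recall the statement to be proved.

\classification*

\begin{proof}
\emph{Local triviality.} We apply Lemma~\ref{lem:key}, with $\partial Q_n$ the
set of words that are not reduced. We have just noted (a). For (b), use the
closed sets $\{t_j=0\}$ and $\{a_i=1\}$ and the two moves. For (c), apply
Lemma~\ref{lem:product} to $n$ copies of $(G,B)$ and one of
$(B\times\Delta^n,B\times\partial\Delta^n)$. It gives a neighborhood retraction
$r$ onto the subset of $G^n\times\Delta^n$ where some $a_i=1$ or some $t_j=0$,
and we take $r_n=r\times_B\mathrm{id}_G$ in the coordinates \eqref{eq:cell}. The
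last letter of $R_k$ is now a chart over the open set $\pi(U_k)$. These sets
cover $BG$, so $\pi$ is a principal bundle by Lemma~\ref{lem:chart}.

\emph{The map is well defined.} If $F\colon M\times I\to BG$ is a fiberwise
homotopy from $f_0$ to $f_1$, then Lemma~\ref{lem:transport}, applied to $F^*EG$,
gives $f_0^*EG\cong f_1^*EG$.

\emph{Surjectivity.} Given a bundle $\varpi\colon P\to M$, choose charts $z_i$
over an open cover of $M$, a subordinate partition of unity $(\lambda_i)$, and a
total order on the indices. Define
\[
  \phi\colon P\to EG,\qquad \phi(p)=\sum_i\lambda_i(\varpi p)\,z_i(p),
\]
where the nonzero terms are written in order. Near a point $m\in M$ we may use
the fixed finite set of indices with $m\in\supp\lambda_i$, so $\phi$ locally
factors through some $q_n$ and is continuous. Being equivariant, it covers a map
$f\colon M\to BG$ and induces an isomorphism $P\cong f^*EG$.

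\emph{Injectivity.} If $f_0^*EG\cong P\cong f_1^*EG$, then $f_0$ and $f_1$ are
covered by equivariant maps $\phi_0,\phi_1\colon P\to EG$. Words can be rescaled
and concatenated, compatibly with the two moves, to give
\[
  (EG\times_BEG)\times I\to EG,\qquad (x,y,s)\mapsto(1-s)x+sy.
\]
This is continuous by (F1), since on $(Q_m\times_BQ_n)\times I$ it factors
through $q_{m+n+1}$. So $(1-s)\phi_0+s\phi_1$ is an equivariant fiberwise
homotopy, and it descends to a fiberwise homotopy from $f_0$ to $f_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:realization}}
\label{sec:realization}

Now let $G$ be a simplicial parametrized group. A \emph{simplicial principal
$G$-bundle} is a simplicial $G$-space $P$ with a simplicial map
$\pi\colon P\to M$ such that each $P_n\to M_n$ is a parametrized principal
$G_n$-bundle. The latching object $L_nM$ is a quotient of $n$ copies of
$M_{n-1}$, mapped to $M_n$ by the degeneracies, and $M$ is \emph{proper} if every
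$L_nM\to M_n$ is an $\bar f$-cofibration.

We quote two more standard facts. The first is that realization commutes with
$\times_B$; by (F1) this reduces to
$|\Delta[m]\times\Delta[n]|\cong\Delta^m\times\Delta^n$. It makes $|G|$ a
parametrized group acting on $|P|$, by $[p,t][g,t]=[pg,t]$, and it also shows
that the functor $B(-)$ of Theorem~\ref{thm:classification} preserves products.
The second is that, on underlying sets, realization preserves all pullbacks
\cite[III.3]{GZ}.

\realization*

\begin{proof}
Write $\Gamma=|G|$. The map $|\pi|$ is a quotient map, because each
$P_n\times\Delta^n\to M_n\times\Delta^n$ is. Since $P\times_BG\cong P\times_MP$,
the two facts above show that its fibers are free $\Gamma$-orbits. We shall apply
Lemma~\ref{lem:key} to the $\Gamma$-space $|P|$.

\emph{The cells.} Put $D_n=M_n\times\Delta^n$ and
$A_n=(L_nM\times\Delta^n)\cup(M_n\times\partial\Delta^n)$. Let $Q_n$ be the
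quotient of $(P_n\times\Delta^n)\times_B\Gamma$ by the relation
$(pg,t,\gamma)\sim(p,t,[g,t]\gamma)$, for $g\in G_n$. A chart $z$ of $P_n$ over
$V$ gives a chart $(p,t,\gamma)\mapsto[z(p),t]\gamma$ of $Q_n$ over
$V\times\Delta^n$. So $Q_n\to D_n$ is a numerable principal $\Gamma$-bundle, by
Lemma~\ref{lem:chart}. Set
\[
  q_n(p,t,\gamma)=[p,t]\gamma,\qquad \partial Q_n=Q_n|_{A_n}.
\]
Then $q_n$ is equivariant and covers $D_n\to|M|$, so it is bijective on fibers,
and (a) follows from (F3). The map $\bigsqcup Q_n\to|P|$ is a quotient map,
because the quotient map defining $|P|$ factors through it.

\emph{Condition (b).} Each $s_iM_{n-1}$ is closed in $M_n$. Indeed $L_nM$ is a
closed subspace by (F2), so it suffices that each $s_j^{-1}(s_iM_{n-1})$ be
closed. This set is $s_{i-1}M_{n-2}$, $M_{n-1}$ or $s_iM_{n-2}$ according as
$j<i$, $j=i$ or $j>i$, so induction on $n$ applies. Thus $A_n$ is the union of
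the closed sets $M_n\times\delta^i\Delta^{n-1}$ and $s_iM_{n-1}\times\Delta^n$,
where $\delta^i$ and $\sigma^i$ denote the cofaces and codegeneracies. Over these
sets we map to $Q_{n-1}$ by
\[
  (p,\delta^it,\gamma)\mapsto(d_ip,t,\gamma)
  \qquad\text{and}\qquad
  (p,t,\gamma)\mapsto(d_ip,\sigma^it,[g,t]\gamma)
\]
respectively. In the second formula $g\in G_n$ is determined by $p=(s_id_ip)g$,
and it depends continuously on $p$. Each formula covers a map to $D_{n-1}$ and
gives $q_n$ when followed by $q_{n-1}$. As $q_{n-1}$ is injective on fibers, both
are well defined on $Q_n$.

\emph{Condition (c).} By (F2) and Lemma~\ref{lem:product}, $(D_n,A_n)$ is a
fiberwise NDR pair, represented by $(u_n,h)$ say. Choose charts of $Q_n$ over an
open cover $(V_i)$ of $D_n$ with a subordinate partition of unity $(\lambda_i)$,
and put
\[
  \mu_i(x)=\min_{s\in I}\lambda_i(h(x,s)),\qquad
  v_n=(1-u_n)\sum_i\mu_i,\qquad N=\{v_n>0\}.
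\]
We have $\mu_i\le\lambda_i$, with equality on $A_n$. So $v_n\colon D_n\to I$ is
continuous and equals $1$ on $A_n$; also $h(N\times\{1\})\subset A_n$. If
$x\in\supp\mu_i$, then $h(\{x\}\times I)\subset\supp\lambda_i$. Hence the
functions $\mu_i/\sum_j\mu_j$ form a partition of unity on $N$ subordinate to the
open sets $W_i=\{x\in N:h(\{x\}\times I)\subset V_i\}$. Apply
Lemma~\ref{lem:transport}(1) to $h^*Q_n$ on $N\times I$, with the pulled back
charts. We obtain an equivariant map $r_n\colon Q_n|_N\to\partial Q_n$. Over a
point of $A_n$ the homotopy $h$ is stationary, so $r_n$ is a composite of
chart-preserving maps from one fiber to itself, and is the identity.

\emph{Local triviality.} Lemma~\ref{lem:key} now provides an open cover $(O_k)$
of $|M|$ and equivariant maps $R_k\colon U_k=|\pi|^{-1}O_k\to Q_k$. These descend
to maps $O_k\to D_k$, along which we pull back charts and partitions of unity. By
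Lemma~\ref{lem:chart}, $|P|\to|M|$ is a principal $\Gamma$-bundle, and it is
numerable over each $O_k$.

\emph{Numerability.} It remains to show that the cover $(O_k)$ is numerable, for
then the products of its partition of unity with those just found on the $O_k$
form a partition of unity subordinate to a trivializing cover. Regard $u_n$ and
$v_n$ as functions on $Q_n$, with $u_0=1$. Define $w_k\colon|P|\to I$ by the
following companion of \eqref{eq:recursion}: for $x\in Q_n^\circ$,
\[
w_k(q_nx)=
\begin{cases}
0&\text{if }n<k,\\
u_k(x)&\text{if }n=k,\\
v_n(x)\,w_k(q_nr_nx)&\text{if }n>k,
\end{cases}
\]
where the last expression is read as $0$ if $v_n(x)=0$. These formulas hold on
$\partial Q_n$ as well, so the induction in Lemma~\ref{lem:key} shows that $w_k$
is continuous. It is invariant and positive exactly on $U_k$, so it descends to a
function on $|M|$ which is positive exactly on $O_k$. We finish with a standard
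device (compare \cite[Appendix, \S2]{Dold72}). The function $w=\max_k2^{-k}w_k$
is continuous and positive. Hence the functions $\max(0,2^{1-k}w_k-w)$ have no
common zero, and their supports are locally finite and lie in the respective
$O_k$. Dividing by their sum gives the required partition of unity.
\end{proof}

\end{document}
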